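\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\wt}{\widetilde}
\newcommand{\sH}{{\sf H}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\Per}{{\sf Per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}

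\title{Goodwillie's theorem for tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

In characteristic $0$, periodic cyclic homology ignores infinitesimal
changes of an algebra. By a theorem of T.~Goodwillie \cite{Go}, it is
unchanged when one divides by a nilpotent ideal. By a theorem of
E.~Getzler \cite{Ge}, it carries a flat connection in families. In
\cite{K1}, D.~Kaledin defined cyclic homology for a tensor category
equipped with a {\em trace functor}, and he also gave a new
construction of Getzler's connection to first order. He left open the
problem of combining the two: what happens, to all orders, when the
tensor category itself is deformed?

There is a difficulty here which one does not meet for algebras. A
trace functor is an additional structure, and nothing guarantees that
it extends to the deformed category. Before comparing homology groups,
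one has to compare the possible coefficients. Thus the theorem one
wants is an equivalence of categories.

\medskip

We prove such a theorem. Trace functors form a stable category on
which Connes' periodicity operator $u$ acts. Inverting $u$, we obtain
what we call the {\em periodic category}. Our main result,
Theorem~\ref{main}, is that {\em the periodic category of perfect
trace functors on a rigid tensor category does not change when one
divides by a nilpotent tensor ideal}. The category need not be
braided or semisimple, and the ideal need not come from a ring of
scalars.

The main point is to lift trace functors. Every perfect trace functor
becomes isomorphic, once $u$ is inverted, to one concentrated in two
adjacent degrees. For those, we show that a lifting exists and is
unique, {\em without} inverting $u$. This has consequences that can be
stated with no cyclic homology at all. For instance, the twisted
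Drinfeld double of a finite-dimensional Hopf algebra has a canonical
central element $\theta$, and all matrix factorizations of $\theta-1$
survive all infinitesimal deformations of the Hopf algebra
(Corollary~\ref{hopf}).

Our second result, Theorem~\ref{gm}, is the counterpart of Getzler's
theorem. It needs no rigidity, finiteness or boundedness. For any
family of monoidal categories over a smooth base, the periodic
categories of all trace functors carry a flat connection, and parallel
transport preserves periodic cyclic homology.

\medskip

The closest earlier results are in commutative geometry. Rotation
equivariant sheaves on derived loop spaces were related to flat
connections and $\D$-modules by Ben-Zvi and Nadler \cite{BN1}, To\"en
and Vezzosi \cite{TV}, and Preygel \cite{Pr}; see \cite{Ch} for
periodic cyclic homology of quotient stacks. In that setting, our main
theorem reflects the fact that crystals do not see nilpotents. For a
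general tensor category there is no de Rham space to compare with, and
we argue directly. Three of our ingredients are borrowed: the argument
with weights in Lemma~\ref{weight} is Goodwillie's, Lemma~\ref{fold}
imitates Eisenbud's passage from modules to matrix factorizations
\cite{Ei}, and Section~\ref{getz} adapts the loop space construction
of connections in \cite{TV,HSS}.

\medskip

Section~1 recalls trace functors and defines the periodic category.
Section~2 describes trace functors on a rigid category as modules, and
studies the filtration defined by an ideal. Section~3 proves the main
theorem, and Section~4 gives applications. Section~5 constructs the
connection. Section~6 says what we have not been able to do.

\section{Recollection on trace functors.}

Fix a field $k$ of characteristic $0$. Categories are
$\infty$-categories unless we call them ordinary; tensor products and
coends are derived. Complexes are graded homologically. For a real
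number $c$, we write $W \geq c$ if $H_i(W)=0$ for $i<c$. For modules
over a small category, such a bound is understood to hold at every
object.

For a complex $W$ with an action of $S^1$, denote by $W_h$, $W^h$ and
$W^t$ its homotopy orbits, homotopy fixed points and Tate
construction. They compute cyclic, negative cyclic and periodic cyclic
homology. We have $W^t=W^h[u^{-1}]$, $\deg u=-2$, and an exact
triangle $W_h[1] \to W^h \to W^t$. In particular,
\begin{equation}\label{gain}
W^t=0 \text{ and } W \geq c \quad \Longrightarrow \quad W^h \geq c+1.
\end{equation}
We have $W^t=0$ whenever $W$ is a retract of a complex
$W' \otimes k[S^1]$, where $k[S^1]$ denotes chains on the circle. If
$W$ has a decreasing equivariant filtration with $F^nW \geq c_n$ and
$c_n \to \infty$, then
\begin{equation}\label{lim}
W^t \cong \lim_n\, (W/F^nW)^t.
\end{equation}
Indeed, fixed points commute with all limits, and orbits commute with
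this one by connectivity.

Let $R$ be a commutative $k$-algebra, and let $\C$ be a presentable
stable $R$-linear monoidal category. Tensor products and functors
between such categories are assumed to preserve colimits. The tensor
powers of $\C$ over $R$ form a cyclic object $\C_\#$. We denote its
realization by $\sH(\C/R)$. This is a category with an action of
$S^1$, and
$$
\sH(\C/R) \cong \C \otimes_{\C \otimes \C^{rev}} \C.
$$
It is generated under colimits by the image of a functor
$X \mapsto [X]$ from $\C$. The construction is symmetric monoidal in
$\C$ and commutes with base change. It makes sense over any symmetric
monoidal base category in place of $\D(R)$. For a commutative DG
algebra $R'$ over $R$, we have $\sH(\D(R')/R)=\D(HH(R'/R))$, where
$HH$ is the Hochschild complex.

\begin{defn}
The category of {\em trace functors} on $\C$ is
$$
\Tr(\C/R)=\Fun_R(\sH(\C/R),\D(R))^{hS^1}.
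$$
\end{defn}

This is the limit of the categories $\Fun_R(\C^{\otimes n},\D(R))$
over Connes' cyclic category, so it is the derived version of
\cite[Definition 4.1]{K1}. We omit $R$ from the notation when $R=k$.

A trace functor $T$ takes an equivariant object $X \in \sH(\C/R)$ to a
complex $T(X)$ with an action of $S^1$. Every algebra $A$ in $\C$
defines such an object $A_\natural$, the realization of the simplicial
object with terms $[A^{\otimes n}]$, compatibly with monoidal functors
(see \cite{K2,HSS}). We put
$$
HP(A,T)=T(A_\natural)^t.
$$
When $A$ is the unit object, this is the periodic cyclic homology of
the pair $\langle\C,T\rangle$.

We write $\Hom(T,T')$ for the complex of maps between the underlying
functors. It has an action of $S^1$, and maps in $\Tr(\C/R)$ are given
by $\Hom(T,T')^h$. Say that an object of a $k[u]$-linear category is
{\em torsion} if a power of $u$ annihilates its identity map. Torsion
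objects form a thick subcategory which contains the cone of
$u:T \to T[2]$ for every $T$.

\begin{defn}
The {\em periodic category} $\Per(\C/R)$ is the Verdier quotient of
$\Tr(\C/R)$ by the torsion objects.
\end{defn}

Its objects are trace functors, and its maps are given by
$\Hom(T,T')^t$. Clearly $HP(A,T)$ depends only on the image of $T$ in
$\Per(\C/R)$.

\section{The annular category.}

Let $\A$ be an ordinary small $k$-linear additive Karoubian monoidal
category which is {\em rigid}: every object has left and right duals.
Let $\Pp \subset \A$ be a full additive subcategory closed under
retracts and under tensor product with objects of $\A$ on either side.
The basic cases are $\Pp=\A$, and the subcategory of projective objects
in an abelian $\A$ with enough projectives.

Put $\C=\D(\Pp)$, the derived category of right $\Pp$-modules. It is a
two-sided ideal in $\D(\A)$. By rigidity, the right adjoint to the
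embedding is linear over $\D(\A)$ on both sides, and so it exhibits
$\C$ as a monoidal quotient of $\D(\A)$. Thus $\C$ is monoidal and is
generated by compact dualizable objects. Its unit need not be compact.

Let $\Hh \subset \sH(\C)$ be the full DG subcategory spanned by the
objects $[X]$, $X \in \Pp$. It is known as the {\em annular category}.
The following description is standard (compare \cite{BN2,GHW}).

\begin{lemma}\label{ann}
We have $\sH(\C) \cong \D(\Hh)$, and
\begin{equation}\label{coend}
\Hom_\Hh([X],[Y]) \cong \int^{Z \in \Pp}\Hom(Z \otimes X,Y \otimes Z).
\end{equation}
\end{lemma}

\begin{proof}
The product $m:\C \otimes \C \to \C$ preserves compact objects, so its
right adjoint $m^R$ preserves colimits. Since the generators are
dualizable, $m^R$ is a functor of bimodules. By duality,
$m^R(1)=\int^Z Z \boxtimes Z^\vee$. Tensoring this adjunction with $\C$
over $\C \otimes \C^{rev}$, we see that $X \mapsto [X]$ has a
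colimit-preserving right adjoint, with the monad
$Y \mapsto \int^Z Z^\vee \otimes Y \otimes Z$. Hence the generators
$[X]$ are compact, and \eqref{coend} holds.
\end{proof}

In particular, the Hom complexes of $\Hh$ are $\geq 0$. A trace functor
is an equivariant left $\Hh$-module $T$, and $T(X)=X \otimes_\Hh T$.
The circle does not fix the objects of $\Hh$: the full rotation gives an
automorphism $\theta$ of the identity functor.

Say that a module has {\em amplitude} $[a,b]$ if it has a finite
increasing filtration with successive quotients
$P_a[a],\dots,P_b[b]$, where the $P_i$ are retracts of representable
modules. Since $\Hh \geq 0$, this class is closed under extensions and
retracts, and a module is compact if and only if it has some finite
amplitude. A trace functor is {\em perfect} if its underlying module is
compact. Perfect trace functors span a full subcategory
$\Per^{pf}(\C) \subset \Per(\C)$.

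\medskip

Now let $\N$ be a {\em tensor ideal} in $\A$, that is, an ideal of
morphisms stable under tensor product with any object on either side.
Assume that it is nilpotent under composition: $\N^{s+1}=0$ for some
$s \geq 1$. Put $\A_0=\A/\N$, let $\Pp_0$ be the image of $\Pp$, and
define $\C_0$ and $\Hh_0$ accordingly. We have an equivariant functor
$\Hh \to \Hh_0$. For a left or right module $T$ over $\Hh$, we denote
by $T_0$ its extension of scalars to $\Hh_0$ and call it the
{\em reduction} of $T$.

The filtration $F^n=\N^n$, with $F^n=F^0$ for $n \leq 0$, is
multiplicative for composition. It is also multiplicative for the tensor
product, since $f \otimes g=(f \otimes \id) \circ (\id \otimes g)$.
We can therefore carry out the constructions above over the category of
filtered complexes, and obtain a filtered category $\wt{\Hh}$ with an
action of $S^1$. By base change, its underlying category is $\Hh$, and
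$\gr\wt{\Hh}$ is the annular category of $\gr\Pp \subset \gr\A$.
Equip $\Hh$ and $\Hh_0$ with the trivial filtrations, $F^1=0$. Then the
corresponding monoidal functors induce equivariant filtered functors
$$
\Hh \longrightarrow \wt{\Hh} \longrightarrow \Hh_0.
$$
Thus $F^n\wt{\Hh}$ is an equivariant $\Hh$-bimodule, and
$G_n=\gr^n\wt{\Hh}$ is an equivariant $\Hh_0$-bimodule, with
$G_0=\Hh_0$.

\begin{lemma}\label{conn}
For $n \geq 0$, both $F^n\wt{\Hh}$ and $G_n$ are
$\geq \max(0,n/s-1)$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{ann} applies over filtered complexes. Compute
\eqref{coend} by the bar complex. Its term of degree $q$ is a sum of
tensor products of $q+1$ Hom spaces of $\A$. On such a product, $F^n$
vanishes for $n>s(q+1)$.
\end{proof}

\begin{corr}\label{nak}
Let $T$ be an $\Hh$-module bounded below. If $T_0 \geq c$, then
$T \geq c$. If $T_0$ has amplitude $[a,b]$, then so does $T$.
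\end{corr}

\begin{proof}
By Lemma~\ref{conn}, the functor $H_0(\Hh) \to H_0(\Hh_0)$ is full, and
the $(s+1)$-st power of its kernel vanishes. The lowest nonzero homology
module of $T$ therefore has nonzero reduction, which proves the first
claim. For the second, we have $T \geq a$, and $H_a(T) \to H_a(T_0)$ is
onto. Since idempotents lift, the bottom term $P_a[a] \to T_0$ of the
filtration lifts to $\Hh$. Pass to the cone of the lifted map and use
induction. At the last step the cone has zero reduction, so it vanishes
by the first claim.
\end{proof}

\begin{lemma}\label{weight}
For $n \geq 1$ and any equivariant right and left $\Hh_0$-modules $X$
and $T$, we have $(X \otimes_{\Hh_0} G_n \otimes_{\Hh_0} T)^t=0$.
\end{lemma}

\begin{proof}
Consider the monoidal functor $\gr\A \to \gr\A \otimes k[x]$ which sends
a morphism $f$ of weight $j$ to $fx^j$. It is graded if we grade the
target by the degree in $x$ alone. After forgetting the gradings, it
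has a left inverse given by $x \mapsto 1$. Both functors are compatible
with the embeddings of $\A_0$. Pass to annular categories, and put
$G=\bigoplus_j G_j$. We obtain maps of equivariant $\Hh_0$-bimodules
$$
G_n \longrightarrow G \otimes HH(k[x])_n \longrightarrow G
$$
whose composition is the embedding of the direct summand $G_n$. Here
$HH(k[x])_n$ is the part of degree $n$ in $x$. It has the basis $x^n$,
$x^{n-1}dx$, and Connes' differential is multiplication by $n$. Since
$n$ is invertible, $HH(k[x])_n \cong k[S^1]$. Hence
$X \otimes_{\Hh_0} G_n \otimes_{\Hh_0} T$ is a retract of
$(X \otimes_{\Hh_0} G \otimes_{\Hh_0} T) \otimes k[S^1]$.
\end{proof}

\section{Nilpotent invariance.}

We keep the assumptions of Section~2, and begin with homology.

\begin{prop}\label{hom}
Let $X \in \sH(\C)$ be an equivariant object and $T$ a trace functor,
both bounded below. Then the map $T(X)^t \to T_0(X_0)^t$ is an
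isomorphism. In particular, $HP(A,T) \cong HP(A_0,T_0)$ for any algebra
$A \geq 0$ in $\C$ with image $A_0$ in $\C_0$.
\end{prop}

\begin{proof}
Filter $T(X)$ by the complexes
$X \otimes_\Hh F^n\wt{\Hh} \otimes_\Hh T$. Their connectivity tends to
infinity by Lemma~\ref{conn}. The graded pieces are
$X_0 \otimes_{\Hh_0} G_n \otimes_{\Hh_0} T_0$. For $n=0$ this is
$T_0(X_0)$, and for $n \geq 1$ Lemma~\ref{weight} applies. We conclude
by \eqref{lim}.
\end{proof}

The next statement produces the coefficients. It rests on the gain of
one degree in \eqref{gain}.

\begin{prop}\label{lift}
Let $E$ be a perfect trace functor on $\C_0$ of amplitude $[a,b]$.
\begin{enumerate}
\item If $b-a \leq 2$, there exists a trace functor $T$ on $\C$ of
amplitude $[a,b]$ such that $T_0 \cong E$ in $\Tr(\C_0)$.
\item If $b-a \leq 1$, a perfect trace functor with reduction $E$ is
unique up to isomorphism.
\end{enumerate}
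\end{prop}

\begin{proof}
Write $G_nE=G_n \otimes_{\Hh_0} E$. For $n \geq 1$, the complex
$$
W_n=\Hom(E,G_nE)=E^\vee \otimes_{\Hh_0} G_n \otimes_{\Hh_0} E
$$
satisfies $W_n \geq a-b \geq -2$, and $W_n^t=0$ by Lemma~\ref{weight}.
By \eqref{gain}, $W_n^h \geq -1$. In other words,
\begin{equation}\label{obs}
\text{every equivariant map $E \to G_nE[2]$, $n \geq 1$, is zero.}
\end{equation}

We now work with equivariant filtered modules. For an equivariant
$\Hh_0$-module $M$, let $M\langle n\rangle$ be the filtered module with
$F^j=M$ for $j \leq n$ and $F^j=0$ for $j>n$. We also regard it as an
$\wt{\Hh}$-module by restriction. Let
$q=\Hh_0 \otimes_{\wt{\Hh}} -$ be the left adjoint to restriction. If
the associated graded of a filtered module vanishes in weights $<n$,
then the same holds after applying $q$, and the piece of weight $n$ is
unchanged.

We construct by induction a tower of filtered $\wt{\Hh}$-modules
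$T^{(n)}$, starting with $T^{(0)}=E\langle 0\rangle$, such that
\begin{itemize}
\item the fiber of $T^{(n)} \to T^{(n-1)}$ is $G_nE\langle n\rangle$,
and
\item $\gr^j q(T^{(n)})=0$ for $1 \leq j \leq n$.
\end{itemize}
Assume that $T^{(n)}$ is constructed. The identification
$\gr^0T^{(n)}=E$ induces a map of graded modules
$$
\gr\wt{\Hh} \otimes_{\Hh_0} E \longrightarrow \gr T^{(n)}.
$$
Let $C$ be its cone. By the second condition,
$\Hh_0 \otimes_{\gr\wt{\Hh}} C$ vanishes in weights $\leq n$. The lowest
weight of $C$ survives in this tensor product, so $C$ itself vanishes
in weights $\leq n$. In weight $n+1$ it is $G_{n+1}E[1]$, because
$\gr^{n+1}T^{(n)}=0$. It follows that
$\gr^{n+1}q(T^{(n)}) \cong G_{n+1}E[1]$. Thus the truncation $Q$ of
$q(T^{(n)})$ to weights $\leq n+1$ fits into an exact triangle
$$
G_{n+1}E[1]\langle n+1\rangle \longrightarrow Q \longrightarrow
E\langle 0\rangle.
$$
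Its class is an equivariant map $E \to G_{n+1}E[2]$, so the triangle
splits by \eqref{obs}. A splitting gives, by adjunction, a map
$$
T^{(n)} \longrightarrow G_{n+1}E[1]\langle n+1\rangle
$$
which becomes an isomorphism on $\gr^{n+1}$ after applying $q$. Define
$T^{(n+1)}$ to be its fiber. Both conditions hold.

Put $\wt{T}=\lim_n T^{(n)}$, and let $T=F^0\wt{T}$ be the underlying
equivariant $\Hh$-module. By Lemma~\ref{conn}, the tower stabilizes in
each homological degree, $T \geq a$, and $F^j\wt{T} \geq a+j/s-1$ for
$j \geq 0$. The map $\wt{T} \to T^{(n)}$ is an isomorphism on graded
pieces of weight $\leq n$. Hence $\gr q(\wt{T})$ is $E$, placed in
weight $0$.

We must check that nothing lies in infinite filtration. Compute
$q(\wt{T})$ by the bar construction over $k$. Its $r$-th term is a sum
of products of one factor $\Hh_0$, $r$ factors $\wt{\Hh}$ and one
factor $\wt{T}$. By our estimates, $F^j$ of this term is
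$\geq a+j/s-(r+1)$. It enters the realization with a shift by $r$, so
that
$$
F^jq(\wt{T}) \geq a+j/s-1.
$$
But $F^1q(\wt{T}) \cong F^jq(\wt{T})$ for all $j \geq 1$. Therefore
$F^1q(\wt{T})=0$, and $T_0=F^0q(\wt{T}) \cong E$. By
Corollary~\ref{nak}, $T$ has amplitude $[a,b]$. This proves the first
claim.

For the second, let $T$ and $T'$ be two perfect liftings. Both have
amplitude $[a,b]$ by Corollary~\ref{nak}. The fiber of the map
$\Hom(T,T') \to \Hom(E,E)$ is
$$
W=\Hom(T,F^1\wt{\Hh} \otimes_\Hh T') \geq a-b \geq -1.
$$
By Proposition~\ref{hom} with $X=T^\vee$, we have $W^t=0$, so that
$W^h \geq 0$ by \eqref{gain}. Hence $\id_E$ lifts to an equivariant map
$T \to T'$. Its cone has zero reduction, and vanishes by
Corollary~\ref{nak}.
\end{proof}

In the periodic category, the restriction on the amplitude disappears.

\begin{lemma}\label{fold}
Every object of $\Per^{pf}(\C)$ is isomorphic to a trace functor of
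amplitude $[0,1]$.
\end{lemma}

\begin{proof}
The functor which forgets the equivariant structure has a left adjoint
$I$, given by the colimit over $S^1$. The underlying module of $I(P)$ is
the cone of $1-\theta:P \to P$. By adjunction,
$\Hom(I(P),T')^h \cong \Hom(P,T')$, with $u$ acting by zero. Thus $I(P)$
is torsion.

Let $T$ have amplitude $[a,b]$, with bottom term $P_a[a] \to T$. Let
$T'$ be the cone of the adjoint map $I(P_a[a]) \to T$. Then
$T' \cong T$ in the periodic category, and we have an exact triangle of
underlying modules
$$
T/P_a[a] \longrightarrow T' \longrightarrow P_a[a+2].
$$
Hence $T'$ has amplitude $[a+1,\max(b,a+2)]$. Repeating the procedure,
we reach the amplitude $[c,c+1]$ for any sufficiently large $c$. Take
$c$ even and shift by $-c$. This does not change the object in the
periodic category, since $u$ is invertible there.
\end{proof}

\begin{theorem}\label{main}
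For any nilpotent tensor ideal $\N$ in a rigid category $\A$, and any
$\Pp \subset \A$ as in Section~2, reduction is an equivalence of
categories
$$
\Per^{pf}(\C) \cong \Per^{pf}(\C_0).
$$
\end{theorem}

\begin{proof}
For perfect $T$ and $T'$ we have $\Hom(T,T')=T'(T^\vee)$, so the functor
is fully faithful by Proposition~\ref{hom}. It is essentially surjective
by Lemma~\ref{fold} applied to $\C_0$, and Proposition~\ref{lift}.
\end{proof}

\section{Applications.}

\begin{example}
Let $\A=\Pp$ be the category of finitely generated projective modules
over a commutative algebra $R$. Perfect trace functors are equivariant
perfect modules over $HH(R)$. If $R$ is smooth, every vector bundle with
a flat connection gives one, of amplitude $[0,0]$ (\cite{BN1,TV}).
Proposition~\ref{lift} extends it uniquely to every nilpotent thickening
of $R$, as one expects of a crystal.
\end{example}

\begin{example}
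Let $G$ be a split reductive group, and let $\A=\Pp$ be the category of
representations of the corresponding quantum group over
$k[\hbar]/\hbar^{n}$, free of finite rank, with $q=e^\hbar$. Take for
$\N$ the multiples of $\hbar$. By Theorem~\ref{main}, the periodic
category of perfect $k$-linear trace functors is the same as for $G$.
By Proposition~\ref{hom}, an algebra in $\A$ has the same periodic
cyclic homology as its classical limit, for all these coefficients.
\end{example}

The next statement uses an ideal which need not come from scalars.

\begin{corr}
Let $k$ be algebraically closed. Assume that $\A=\Pp$ has
finite-dimensional Hom spaces and finitely many indecomposable objects,
and that its radical is a tensor ideal. Then $\Per^{pf}(\C)$ is a finite
product of copies of the category of perfect $k[u,u^{-1}]$-modules.
\end{corr}

\begin{proof}
The radical is nilpotent, so by Theorem~\ref{main} we may divide by it.
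The quotient is a multi-fusion category. Its annular category is
ordinary by \eqref{coend}, and semisimple with finitely many simple
modules, since multi-fusion categories in characteristic $0$ are
separable (\cite{ENO,DSS}). On each factor $\D(k)$, the circle action is
determined by the scalar $\theta$. If $\theta \neq 1$, there are no
nonzero equivariant objects. If $\theta=1$, the equivariant perfect
complexes are the perfect $k[u]$-modules, and we invert $u$.
\end{proof}

Finally, let $R$ be a commutative local Artin $k$-algebra with maximal
ideal $\m$ and residue field $k$. Let $U$ be a Hopf algebra over $R$,
free of finite rank. Take for $\A$ the $U$-modules which are finite and
free over $R$, for $\Pp$ the projective ones, and for $\N$ the ideal
$\m \cdot \Hom$. Then $\C=\D(U)$ and $\C_0=\D(U/\m U)$.

Apply Lemma~\ref{ann} over $R$, with $X=Y=U$. We have
$$
\Hom_U(Z \otimes U,U \otimes Z') \cong Z^\vee \otimes_R U \otimes_R Z',
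$$
and the coend over projective $Z$ is $U^\vee \otimes_R U$, in degree $0$.
Hence $\sH(\C/R)$ is the derived category of an ordinary algebra
$\Gamma \cong U^\vee \otimes_R U$, and $\sH(\C_0)$ is that of
$\Gamma_0=\Gamma/\m\Gamma$. This is the twisted Drinfeld double familiar
from the theory of anti-Yetter--Drinfeld modules \cite{HKRS}. Since
projective $\Gamma$-modules form an ordinary category, the circle action
amounts to a central invertible element $\theta \in \Gamma$.

\begin{corr}\label{hopf}
Let $d:P_1 \to P_0$ and $h:P_0 \to P_1$ be maps of finitely generated
projective $\Gamma_0$-modules such that $dh=\theta-1$ and
$hd=\theta-1$. Up to homotopy equivalence, this matrix factorization is
the reduction of a matrix factorization of $\theta-1$ over $\Gamma$.
\end{corr}

\begin{proof}
The space of two-term complexes of projective modules over an ordinary
algebra has no homotopy groups above $\pi_2$. An equivariant structure
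on such a complex is therefore determined on the $2$-cell of $BS^1$,
with no further conditions: it is a homotopy $h$ between $\theta$ and
the identity. Thus the given factorization is a trace functor on $\C_0$
of amplitude $[0,1]$. Lift it to $\Hh$ by Proposition~\ref{lift}, and
extend scalars along the equivariant functor $\sH(\C) \to \sH(\C/R)$.
The result is an equivariant $\Gamma$-module of amplitude $[0,1]$ with
the required reduction.
\end{proof}

\section{Gauss-Manin connection.}\label{getz}

We now drop the assumptions of Section~2. Monoidal categories are
arbitrary, as in Section~1, and so are trace functors.

\begin{lemma}\label{odd}
Let $V$ be the exterior algebra on finitely many generators of degree
$1$, and let $\Omega=HH(V)$. The augmentation ideal $\overline{\Omega}$
is torsion as an equivariant $\Omega$-module.
\end{lemma}

\begin{proof}
The augmentation $\Omega \to k$ is a composition of base changes of the
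augmentation for one generator, so we may assume that $V=k[\xi]$. By the
multiplicative Hochschild--Kostant--Rosenberg theorem (\cite{TV}),
$\Omega$ is the free graded commutative algebra $k[\xi,\sigma]$, with
Connes' differential $\xi \mapsto \sigma$. Homotopy fixed points identify
equivariant $\Omega$-modules with $u$-complete modules over
$\Omega^h \cong k[\sigma,u]/(u\sigma)$. The module $\overline{\Omega}$
goes to the ideal generated by $\sigma$, and $u$ annihilates it.
\end{proof}

\begin{lemma}\label{kos}
Let $B$ be a commutative $k$-algebra, and let $B'$ be a commutative DG
algebra over $B$ which, Zariski locally on $\Spec B$, is the Koszul
algebra of a finite sequence of nilpotent elements. For any $B$-linear
monoidal category $\E$, restriction of trace functors is an equivalence
$$
\Per((\E \otimes_B B')/B) \cong \Per(\E/B).
$$
\end{lemma}

\begin{proof}
Put $K=HH(B'/B)$. Since $\sH$ is symmetric monoidal,
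$\Tr((\E \otimes_B B')/B)$ is the category of $K$-modules in
$\Tr(\E/B)$, and restriction is the forgetful functor. Its left adjoint
is $K \otimes_B -$. Both functors descend to the periodic categories.
Let $Z$ be the cone of the map $B \to K$, and let $Z'$ be the fiber of
the product $K \otimes_B K \to K$. The cone of the unit of the
adjunction is $Z \otimes_B -$, and the fiber of the counit is
$Z' \otimes_K -$. So it suffices to prove that $Z$ is torsion as an
equivariant $B$-module, and that $Z'$ is torsion as an equivariant
$K \otimes_B K$-module.

A module is a finite limit of its localizations to the intersections of
a finite affine cover. We may therefore assume that $B'$ is a Koszul
algebra. Let $J \subset B$ be the nilpotent ideal generated by the
sequence. We have $B' \otimes_B B/J \cong (B/J) \otimes V$ for an
exterior algebra $V$, so that
$$
Z \otimes_B B/J \cong (B/J) \otimes \overline{\Omega}.
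$$
This is torsion by Lemma~\ref{odd}. The module $Z$ is a finite extension
of the modules $(Z \otimes_B B/J) \otimes_{B/J} J^i/J^{i+1}$, so it is
torsion as well.

Next, the differences of the two sets of Koszul generators give an
isomorphism $B' \otimes_B B' \cong B' \otimes V$, under which the
product becomes the augmentation of $V$. Hence
$K \otimes_B K \cong K \otimes \Omega$ and
$Z' \cong K \otimes \overline{\Omega}$, and Lemma~\ref{odd} applies
again.
\end{proof}

\begin{theorem}\label{gm}
Let $S$ be a smooth commutative $k$-algebra, and let $\C$ be an
$S$-linear monoidal category. For any two maps $f,g:S \to B$ of
commutative $k$-algebras which agree modulo a nilpotent ideal, there is
a canonical equivalence
$$
\varepsilon_{g,f}:\Per(f^*\C/B) \cong \Per(g^*\C/B).
$$
For three such maps,
$\varepsilon_{h,g} \circ \varepsilon_{g,f} \cong \varepsilon_{h,f}$.
For any algebra $A$ in $\C$, there are natural $B$-linear isomorphisms
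$$
HP(f^*A,T) \cong HP(g^*A,\varepsilon_{g,f}T)
$$
compatible with these compositions.
\end{theorem}

\begin{proof}
Consider a finite nonempty family of maps $f_i:S \to B$, $i \in I$, which
agree modulo a nilpotent ideal. It makes $B$ an algebra over
$S^{\otimes I}$. Regard $\C$ as linear over $S^{\otimes I}$ by means of
the product map, and put
$$
\C_I=\C \otimes_{S^{\otimes I}} B, \qquad
B_I=S \otimes_{S^{\otimes I}} B.
$$
The monoidal category $\C_I$ is functorial with respect to inclusions of
families. We have $\C_{\{i\}}=f_i^*\C$, and
$\C_I \cong f_i^*\C \otimes_B B_I$ for every $i \in I$. Since $S$ is
smooth, the diagonal is locally cut out by a regular sequence, and the
image of this sequence in $B$ is nilpotent. By Lemma~\ref{kos}, all the
restriction functors
$$
\Per(\C_I/B) \longrightarrow \Per(f_i^*\C/B)
$$
are equivalences. The case of two maps defines $\varepsilon_{g,f}$. For
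three maps, restriction to each one factors through restriction to each
pair which contains it, and this gives the composition law.

Finally, let $T_I$ be a trace functor on $\C_I$, with restrictions $T_i$.
All the algebras $f_i^*A$ have the same image $A_I$ in $\C_I$. Therefore
$HP(f_i^*A,T_i) \cong HP(A_I,T_I)$ for every $i$, which proves the last
claim.
\end{proof}

Taking for $B$ the infinitesimal neighborhoods of the diagonals in the
powers of $\Spec S$, we obtain a connection in Grothendieck's sense, to
all orders. The composition law is its flatness.

\section{Discussion}

Theorems \ref{main} and \ref{gm} settle, in characteristic $0$, the part
of the problem raised in \cite[Section 5]{K1} which concerns trace
functors and their periodic homology under deformations. Several things
remain out of reach.

First, the two theorems have different scopes. Theorem~\ref{main} allows
any nilpotent tensor ideal, but it needs duals and perfect trace
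functors. Duals enter through Lemma~\ref{ann} and the estimate of
Lemma~\ref{conn}. Theorem~\ref{gm} has no such restrictions, but it needs
a smooth commutative base. We do not have a common generalization.

Second, we prove nothing in characteristic $p$. Lemma~\ref{weight} fails
there for weights divisible by $p$, and nilpotent invariance already
fails for the algebra of dual numbers. One should presumably ask the
trace functors to carry a cyclotomic Frobenius map.

Third, all our results are infinitesimal. We do not know when the
connection of Theorem~\ref{gm} can be integrated along a path, even for a
family of finite-dimensional Hopf algebras over $\mathbb{C}$. Nor do we
construct a rational structure which it would preserve. For smooth and
proper DG algebras, the expected source of such a structure is the
lattice conjecture of \cite{Bl}, and our methods do not reach it.

\end{document}
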